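\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vol}{\text{\rm Vol}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Weighted Berwald Inequalities with Several Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berwald's Inequality, Reverse Lyapunov Inequality, Ehrhard's Inequality, Moment Problems, Radial Mean Bodies.}
\subjclass{52A40, 26D15; 60E15}

\begin{abstract}
Langharst and Putterman proved that the normalized $p$th means of a non-negative, concave function with respect to an $F$-concave measure decrease in $p$. Under the same hypotheses, we find the exact range of one mean when any finite number of others are given, with all equality cases. Their inequality is the case of one given mean. We then strengthen monotonicity to log-concavity in $p\ge0$ for a class of $F$ that includes the Ehrhard concavity of the Gaussian measure, and we determine, for every $F$, the negative $p$ at which log-concavity holds. In particular, Borell's log-concavity theorem for convex bodies in $\R^n$ extends to all $p>-1$ if and only if $n\le2$, and we find its exact range for $n\geq 3$. This answers a question of Fradelizi, Li and Madiman.
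\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in $\R^n$ and denote Lebesgue measure by $\vol_n$. A convex body is a compact, convex set with interior points. For sets $A,B$, the Minkowski sum is $A+B=\{x+y:x\in A,y\in B\}$. If $f$ is a non-negative, concave function on a convex set $K$, its \textit{level sets} $K_t=\{x\in K:f(x)\ge t\}$ are convex, and they satisfy
\begin{equation}\label{eq:levels}
K_{(1-\lambda)t+\lambda t'}\supseteq(1-\lambda)K_t+\lambda K_{t'},\qquad \lambda\in[0,1].
\end{equation}
Given a Borel measure $\mu$ with $0<\mu(K)<\infty$, we write
$$\|f\|_p=\left(\frac1{\mu(K)}\int_Kf^p\,d\mu\right)^{1/p},$$
and $\|f\|_0$ is the geometric mean. We use the same notation for positive random variables.

Berwald's inequality \cite{Ber}, extended to negative exponents by Borell \cite{Bor1}, states that $\binom{n+p}{p}^{1/p}\|f\|_p$ is non-increasing on $(-1,\infty)$ when $\mu=\vol_n$ and $K$ is a convex body. Equality holds for the \textit{roof functions}, whose graphs are cones over $K$; see \cite{GZ}. We let $\ell_K$ denote a roof function of height $1$, so that $\vol_n(\{\ell_K\ge t\})=(1-t)^n\vol_n(K)$.

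Langharst and Putterman \cite{LP} extended this inequality to measures with an arbitrary concavity. Fix $a>0$ and a continuous, strictly increasing function $F:(0,a]\to\R$. We call $(\mu,K,f)$, or just $f$, \textit{admissible} if $K$ is a convex Borel set with $\mu(K)=a$, the Borel function $f:K\to[0,\infty)$ is concave and not zero $\mu$-almost everywhere, and
\begin{equation}\label{eq:Fconc}
F\big(\mu((1-\lambda)A+\lambda B)\big)\ge(1-\lambda)F(\mu(A))+\lambda F(\mu(B))
\end{equation}
for all $\lambda\in[0,1]$ and all level sets $A,B$ of $f$ with positive measure. This covers the three cases of \cite[Theorem 1.1]{LP}, a decreasing concavity $R$ being replaced by $F=-R$. The measure is $s$-concave when $F(x)=x^s/s$, or $F=\log$ for $s=0$.

Set $\omega=F(a)-F(0^+)\in(0,\infty]$, and let $Y$ be the random variable on $(0,\omega)$ with
$$S(y):=\Prob(Y>y)=\frac1aF^{-1}\big(F(a)-y\big),\qquad 0\le y<\omega.$$
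Put $M(p)=\E Y^p$, and let $J$ be the interior of the interval on which $M$ is finite. For $s$-concave measures, $Y$ is a multiple of a beta, exponential or Pareto variable, and $J=(-1,\infty)$ for $s\ge0$, while $J=(-1,-1/s)$ for $s<0$. Up to a factor independent of $p$, the constant in \cite[Theorem 1.1]{LP} is $1/\|Y\|_p$. That theorem therefore reads
\begin{equation}\label{eq:LP}
\frac{\|f\|_r}{\|Y\|_r}\le\frac{\|f\|_p}{\|Y\|_p},\qquad p<r.
\end{equation}

Inequality \eqref{eq:LP} bounds one mean in terms of one other. Our first goal is the optimal bound in terms of any number of others. Let $\G$ be the cone of positive, non-decreasing, concave functions on $(0,\omega)$. Every admissible $f$ has, under $\mu/a$, the distribution of $g_f(Y)$ for a unique $g_f\in\G$ (Lemma~\ref{l:profile}). We call $g_f$ the \textit{profile} of $f$. If $g\in\G$ is piecewise affine with $k$ corners, its \textit{index} is
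$$\ind g=2k+\varepsilon_0+\varepsilon_1.$$
Here $\varepsilon_0=1$ if $g(0^+)>0$, $\varepsilon_1=1$ if the last piece of $g$ is not constant, and these numbers are $0$ otherwise. All other $g\in\G$ have infinite index. The functions of index $m$ form two $m$-parameter families: $\G_m^+$, where $\varepsilon_1=1$, and $\G_m^-$, where $\varepsilon_1=0$. For example,
$$\G_1^-=\{\alpha\},\quad \G_1^+=\{\alpha y\},\quad \G_2^-=\{\alpha\min(y,b)\},\quad\G_2^+=\{\alpha(y+c)\},$$
with $\alpha,c>0$ and $0<b<\omega$.

\begin{theorem}[The Berwald Inequality with several exponents]\label{t:main}
Let $f$ be admissible, let $m\ge1$, and let $p_1,\dots,p_m,r\in J$ be distinct. Let $\kappa$ be the number of $j$ with $p_j>r$.

If $\ind g_f<m$, then $\|f\|_{p_1},\dots,\|f\|_{p_m}$ determine the distribution of $f$ among admissible functions. Otherwise, the following hold.
\begin{enumerate}
\item There are unique $g_-\in\G_m^-$ and $g_+\in\G_m^+$ with $\|g_\pm(Y)\|_{p_j}=\|f\|_{p_j}$ for $j=1,\dots,m$.
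\item One has
$$(-1)^\kappa\|g_-(Y)\|_r\le(-1)^\kappa\|f\|_r\le(-1)^\kappa\|g_+(Y)\|_r.$$
There is equality on the left if and only if $g_f=g_-$, and on the right if and only if $g_f=g_+$.
\item Every number between $\|g_-(Y)\|_r$ and $\|g_+(Y)\|_r$, endpoints included, is the $r$th mean of an admissible function whose means of orders $p_1,\dots,p_m$ are those of $f$.
\end{enumerate}
\end{theorem}

For $m=1$, the two bounds are Jensen's inequality and \eqref{eq:LP}. The third item says that no further inequality relates finitely many means in this class. Sharpness does not depend on artificial measures: all values are attained for $\vol_n$ on every convex body, and for the Gaussian measure on a half-space. The case $m=2$ already improves \eqref{eq:LP} strictly for every profile that is not extremal for $m=1$.

\begin{corollary}[The Berwald Inequality with three exponents]\label{c:three}
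Let $p<q<r$ belong to $J$. Let $f$ be admissible, and suppose that it is distributed neither as a constant nor as a multiple of $Y$. There are unique $\alpha,\beta,c>0$ and $b\in(0,\omega)$ such that $\alpha\min(Y,b)$ and $\beta(Y+c)$ have the same $p$th and $q$th means as $f$, and
$$\|f\|_q<\alpha\|\min(Y,b)\|_r\le\|f\|_r\le\beta\|Y+c\|_r<\frac{\|Y\|_r}{\|Y\|_q}\|f\|_q.$$
\end{corollary}

The closest earlier result is the solution of the log-concave moment problem by Eskenazis, Nayar and Tkocz \cite{ENT}. Applied to $t\mapsto\mu(K_t)$, it gives the case of Theorem~\ref{t:main} in which $F=\log$ and all exponents are positive. We follow their strategy, which combines two extremal families, a count of sign changes and a topological existence argument. The index is borrowed from the theory of principal representations \cite{KS}. Comparing $Y$ with its concave images goes back to van Zwet \cite{vZ}, whose skewness inequality is the upper bound for $\|f\|_3$ given $\|f\|_1$ and $\|f\|_2$. Theorem~\ref{t:main} treats every $F$ and exponents of either sign. Both features are used below.

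We next turn to the normalized moments
$$\Omega_f(p)=\frac{1}{aM(p)}\int_Kf^p\,d\mu,\qquad p\in J.$$
Inequality \eqref{eq:LP} says that $p^{-1}\log\Omega_f(p)$ is non-increasing. Since $\Omega_f(0)=1$, the concavity of $\log\Omega_f$ is a stronger property, called a \textit{reverse Lyapunov inequality}. It is known on $J\cap[0,\infty)$ for $s$-concave measures. This is due to Barlow, Marshall and Proschan \cite{BMP} for $s=0$, Borell \cite{Bor2} for $s>0$, and Fradelizi, Gu\'edon and Pajor \cite{FGP} for $s<0$. Our second main result deals with other concavities and with negative exponents.

\begin{theorem}[The reverse Lyapunov inequality for measures with concavity]\label{t:lyap}
\leavevmode
\begin{enumerate}
\item Suppose that $F$ is $C^1$, that $F'>0$, and that $u\mapsto\log F'(e^u)$ is convex. Then $\Omega_f$ is log-concave on $J\cap[0,\infty)$ for every admissible $f$.
\item Let $F$ be arbitrary, and let $p\in J$ be negative. Then $(\log\Omega_f)''(p)\le0$ for every admissible $f$ if and only if
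$$\omega<\infty\qquad\text{and}\qquad\frac{d^2}{dp^2}\left(\frac{p\,\omega^p}{M(p)}\right)\ge0.$$
When this condition fails, $(\log\Omega_f)''(p)>0$ for every $f$ with profile $\min(y,b)$ and $b$ close enough to $\omega$.
\end{enumerate}
\end{theorem}

The condition in the first item is sufficient, and we do not claim that it is necessary. Some condition is needed, as an example in Section~\ref{sec:ber} shows.

Fradelizi, Li and Madiman \cite[Section 4]{FLM} suspected that Borell's theorem, that is, the log-concavity of $\binom{n+p}{p}\int_Kf^p\,dx$, holds on the whole of $(-1,\infty)$. They phrased this in terms of densities; see Section~\ref{sec:app}. The answer depends on the dimension.

\begin{corollary}[The exact range for $s$-concave measures]\label{c:s}
Let $s>0$ and $N=1/s$. Set $p_N=-1$ if $N\le2$. If $N>2$, then the second derivative of $p\binom{N+p}{p}$ has exactly one zero in $(-1,0)$, and we let $p_N$ be that zero. For every $f$ that is admissible for $F(x)=x^s$, the function
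$$p\mapsto\binom{N+p}{p}\int_Kf^p\,d\mu$$
is log-concave on $(p_N,\infty)$. At each $p\in(-1,p_N)$, its logarithm has positive second derivative for some admissible $f$. When $N=n$, one may take $\mu=\vol_n$, any convex body $K$, and $f=\min(\ell_K,b)$ with $b<1$ close to $1$. Moreover, $p_N\sim-2/\log N$ as $N\to\infty$.
\end{corollary}

Thus the suspected extension is true on the line and in the plane, and false for $n\ge3$. For instance, $p_3=-\frac32+\sqrt{5/12}\approx-0.8545$. When $s\le0$ we have $\omega=\infty$, so the known range $p\geq0$ cannot be enlarged.

Now let $\gamma_n$ be the standard Gaussian measure and $\Phi(x)=\gamma_1((-\infty,x])$. Ehrhard's inequality \cite{Ehr} states that $\gamma_n$ satisfies \eqref{eq:Fconc} on convex sets with $F=\Phi^{-1}$. The next result strengthens the monotonicity in \cite[Corollary 1.5(2)]{LP} for $p\geq0$.

\begin{corollary}[The reverse Lyapunov inequality for the Gaussian measure]\label{c:gauss}
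Let $K$ be a convex Borel set with $\gamma_n(K)=\Phi(z)$, $z\in\R$, and let $f\not\equiv0$ be non-negative and concave on $K$. Then
$$p\mapsto\frac{\int_Kf^p\,d\gamma_n}{\int_0^\infty t^pe^{-(t-z)^2/2}\,dt}$$
is log-concave on $[0,\infty)$. It is log-affine when $K$ is a half-space and $f$ is a multiple of the distance to $\partial K$. For every $z$ and every $p\in(-1,0)$, log-concavity fails at $p$ for some $K$ and $f$.
\end{corollary}

For example, if $\gamma_n(K)=1/2$, then
$$\left(\int_Kf^2\,d\gamma_n\right)^2\ge\frac\pi4\int_Kf\,d\gamma_n\int_Kf^3\,d\gamma_n.$$
The constant is sharp, whereas the log-concavity of $\gamma_n$ gives only $2/3$. A related use of Ehrhard's inequality and line crossing, for exponential moments of convex functions on all of $\R^n$, appears in \cite{FMP}.

A recent preprint \cite{OAI} presents a proof of the logarithmic Brunn--Minkowski inequality, including its version for even log-concave measures. By \cite{LMNZ}, that inequality makes every such measure $1/n$-concave on symmetric convex bodies, and so it gives \eqref{eq:LP} with the classical constants for even $f$. Granting \cite{OAI}, Theorem~\ref{t:main} and Corollary~\ref{c:s} refine this consequence too, with $N=n$. None of our proofs relies on \cite{OAI}.

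Section~\ref{sec:ber} contains the proofs of the results above and an application to information content. In Section~\ref{sec:geo} we describe the extremal functions for the volume and sharpen the inclusions between weighted radial mean bodies.

\section{Refinements of Berwald's Inequality}\label{sec:ber}

We begin by reducing to one dimension.

\begin{lemma}\label{l:profile}
For each admissible $f$, there is a unique $g_f\in\G$ such that $g_f(Y)$ has the distribution of $f$ under $\mu/a$. Every element of $\G$ is the profile of an admissible function.
\end{lemma}
\begin{proof}
The function $\psi(t)=\mu(K_t)/a$ is non-increasing and left-continuous, with $\psi(0)=1$ and $\psi(\infty)=0$. By \eqref{eq:levels} and \eqref{eq:Fconc},
\begin{equation}\label{eq:psi}
t\mapsto F(a\psi(t))\quad\text{is concave on the interval }\{\psi>0\}.
\end{equation}
For $y\in(0,\omega)$, put $g(y)=\max\{t\ge0:\psi(t)\ge S(y)\}$. This function is non-decreasing, and $g(y)\ge t$ if and only if $\psi(t)\ge S(y)$. As $S(Y)$ is uniform on $(0,1)$, we get $\Prob(g(Y)\ge t)=\psi(t)$. The region under the graph of $g$ is
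$$\{(y,t):\psi(t)>0,\ F(a\psi(t))\ge F(a)-y\},$$
which is convex by \eqref{eq:psi}. So $g$ is concave. It is not identically zero, and hence it is positive on $(0,\omega)$. Uniqueness holds because $g\circ S^{-1}$ is continuous and non-increasing, so it is determined by the distribution of $g(Y)$.

Conversely, given $g\in\G$, let $K=(0,\omega)$, let $\mu$ be $a$ times the law of $Y$, and let $f=g$. The non-empty level sets are $K$ and intervals $[y,\omega)$. Since $F(\mu([y,\omega)))=F(a)-y$, there is equality in \eqref{eq:Fconc}.
\end{proof}

The same construction works in the two classical settings. For $\vol_n$ on a convex body and $F(x)=(x/a)^{1/n}$, the roof function $\ell_K$ is distributed as $Y$, so the concave function $g\circ\ell_K$ has profile $g$. For $\gamma_n$ on a half-space and $F=\Phi^{-1}$, the distance to the boundary plays the role of $\ell_K$.

We next give $\G$ a topology. Fix $y_0\in(0,\omega)$. Set $k_0=1$ and
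$$k_b(y)=\frac{\min(y,b)}{\min(y_0,b)},\qquad b\in(0,\omega].$$
For each $y$, the map $b\mapsto k_b(y)$ is continuous on the compact interval $[0,\omega]$. Every $g\in\G$ satisfies
$$g(y)=g(0^+)+g'(\omega^-)y+\int_{(0,\omega)}\min(y,b)\,d(-g')(b).$$
Thus $g=\int k_b\,d\nu(b)$ for a unique non-zero, finite measure $\nu$ on $[0,\omega]$, whose mass is $g(y_0)$. Conversely, every such measure gives an element of $\G$. The index of $g$ counts the points of $\supp\nu$, interior points twice and endpoints once, and $\varepsilon_1=1$ means that $\nu$ has an atom at $\omega$. We equip $\G$ with the weak topology of these measures. Convergence in $\G$ then implies pointwise convergence. Since $k_b(y)$ lies between $1$ and $y/y_0$,
\begin{equation}\label{eq:dom}
g(y_0)\min(1,y/y_0)\le g(y)\le g(y_0)\max(1,y/y_0).
\end{equation}
So, for $p\in J$, the ratio $\|g(Y)\|_p/g(y_0)$ lies between two positive constants that do not depend on $g$. In particular,
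\begin{equation}\label{eq:compact}
\{g\in\G:C^{-1}\le\|g(Y)\|_p\le C\}\quad\text{is relatively compact in }\G.
\end{equation}

To reach second derivatives in $p$, we must allow repeated exponents. Let $\Lambda=(p_1,\dots,p_m)$ be a list of points of $J$, not necessarily distinct. Let $V_\Lambda$ be the $m$-dimensional space spanned by the functions $z^ke^{pz}$, where $p$ is in the list and $k\geq0$ is less than its multiplicity. We use two classical facts \cite[Part Five, Problems 75 and 77]{PS}.
\begin{enumerate}
\item[(a)] A non-zero element of $V_\Lambda$ has at most $m-1$ real zeros, counted with multiplicity.
\item[(b)] A non-zero sum $\sum c_je^{\lambda_jz}$ with $\lambda_1<\lambda_2<\cdots$ has at most as many real zeros as there are sign changes in the sequence $(c_j)$.
\end{enumerate}
By (a) and linear algebra, any $m-1$ distinct points are the zero set of some $v\in V_\Lambda$ that has only simple zeros and is positive near $+\infty$.

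For $v\in V_\Lambda$ and $g\in\G$, define
$$T_v(g)=\E\int_0^{\log g(Y)}v(z)\,dz,$$
and let $T_\Lambda(g)\in\R^m$ list these numbers for the basis above. Choose non-zero $p',p''\in J$ with $p'<p_j<p''$ for all $j$. By \eqref{eq:dom}, the random variable in the expectation is bounded by a multiple of $1+Y^{p'}+Y^{p''}$, locally uniformly in $g$. So $T_\Lambda$ is well defined and continuous. For $v=e^{pz}$, the number $T_v(g)$ is $(\|g(Y)\|_p^p-1)/p$, or $\log\|g(Y)\|_0$ if $p=0$. In either case it is a strictly increasing function of $\|g(Y)\|_p$.

\begin{lemma}[The crossing lemma]\label{l:cross}
Let $g,h\in\G$ with $\ind h=m<\infty$. Then $g-h$ changes sign at most $m$ times. If it changes sign exactly $m$ times, then its last sign is negative when $h\in\G_m^+$ and positive when $h\in\G_m^-$.
\end{lemma}
\begin{proof}
Let $k,\varepsilon_0,\varepsilon_1$ be the data of $h$. Its corners cut $(0,\omega)$ into $k+1$ pieces, and $g-h$ is concave on each. Take an increasing sequence of at least two points at which $g-h$ is non-zero and alternates in sign. Let $P$ be the number of points with positive sign. Put $i=1$ if the first sign is negative, and $j=1$ if the last sign is negative; otherwise let $i$ or $j$ be $0$. The sequence has $2P-2+i+j$ sign changes.

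By concavity, each piece contains at most one point with positive sign. If $\varepsilon_0=0$, then $(g-h)(0^+)\ge0$. So when $\varepsilon_0=0$ and $i=1$, concavity excludes such a point from the first piece. If $\varepsilon_1=0$, then $g-h$ is non-decreasing on the last piece. So when $\varepsilon_1=0$ and $j=1$, the last piece contains no such point. If $\varepsilon_0=\varepsilon_1=0$, these two pieces are different, since $h\not\equiv0$. Therefore
$$P\le k+1-i(1-\varepsilon_0)-j(1-\varepsilon_1),$$
and the number of sign changes is at most
$$2k+i(2\varepsilon_0-1)+j(2\varepsilon_1-1)\le2k+\varepsilon_0+\varepsilon_1=m.$$
Equality requires $j=\varepsilon_1$.
\end{proof}

\begin{lemma}[The comparison lemma]\label{l:comp}
Let $\Lambda$ have length $m$, and let $\Lambda'$ be obtained by appending any $r\in J$. Suppose that $g,h\in\G$ are distinct, $\ind h\le m$, and $T_\Lambda(g)=T_\Lambda(h)$. Then $\ind h=m$, and $g-h$ changes sign exactly $m$ times. Moreover, there is $v\in V_{\Lambda'}$, positive near $+\infty$ and with $m$ distinct real zeros, such that
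$$T_v(g)<T_v(h)\ \text{ if }h\in\G_m^+,\qquad T_v(g)>T_v(h)\ \text{ if }h\in\G_m^-.$$
\end{lemma}
\begin{proof}
Let $l\le\ind h$ be the number of sign changes of $g-h$. Choose zeros $y_1<\dots<y_l$ of $g-h$ that cut $(0,\omega)$ into intervals on which $g-h$ is alternately non-negative and non-positive, and on none of which it vanishes identically. Put $x_i=g(y_i)=h(y_i)$. If $x_i=x_{i+1}$, then $g$ and $h$ are equal constants on $[y_i,y_{i+1}]$, which is excluded. So $0<x_1<\dots<x_l$.

Use the first $l+1$ entries of $\Lambda'$ to choose $v$, positive near $+\infty$, whose zeros are simple and are exactly $\log x_1,\dots,\log x_l$. By monotonicity, $g$ and $h$ map each of the $l+1$ intervals above into the corresponding one of $(0,x_1],[x_1,x_2],\dots,[x_l,\infty)$. Consequently, whenever $g(y)\ne h(y)$, the integral
$$\int_{\log h(y)}^{\log g(y)}v(z)\,dz$$
is non-zero, and its sign is the last sign of $g-h$. Since $Y$ charges every subinterval of $(0,\omega)$, the same is true of $T_v(g)-T_v(h)$.

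If $l<m$, then $v\in V_\Lambda$, which contradicts $T_\Lambda(g)=T_\Lambda(h)$. So $l=m=\ind h$, and Lemma~\ref{l:cross} gives the sign.
\end{proof}

\begin{lemma}[Existence of the extremal profiles]\label{l:exist}
Let $\Lambda$ have length $m$, and let $U_\Lambda=\{T_\Lambda(g):\ind g\ge m\}$. Then $U_\Lambda$ is open in $\R^m$, and $T_\Lambda$ maps each of $\G_m^+$ and $\G_m^-$ bijectively onto $U_\Lambda$, with continuous inverse.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be one of the two families. If two distinct $g,h\in\mathcal H$ had the same image, then by Lemmas~\ref{l:cross} and \ref{l:comp} the functions $g-h$ and $h-g$ would have the same last sign. So $T_\Lambda$ is injective on $\mathcal H$. The interior atoms of $\nu$, in increasing order, and the weights of all its atoms parametrize $\mathcal H$ by a non-empty open subset of $\R^m$. By invariance of domain, $T_\Lambda(\mathcal H)$ is open and the inverse map is continuous.

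We claim that $T_\Lambda(\mathcal H)$ is closed in $U_\Lambda$. Let $h_j\in\mathcal H$ and $T_\Lambda(h_j)\to T_\Lambda(g)$, where $\ind g\ge m$. By \eqref{eq:compact}, we may assume that the positions and weights of the atoms converge, and that $h_j\to h\in\G$. Then $T_\Lambda(h)=T_\Lambda(g)$. If a weight tends to zero, two atoms merge, or an interior atom tends to an endpoint, then $\ind h<m$. Lemma~\ref{l:comp} would then give $g=h$, which is impossible. So $h\in\mathcal H$, and the claim follows.

Finally, the set $\{\ind g\ge m\}$ is convex, because the support of a sum of measures contains the support of each. Hence $U_\Lambda$ is connected, and $T_\Lambda(\mathcal H)=U_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $g=g_f$, $\Lambda=(p_1,\dots,p_m)$ and $\Lambda'=(p_1,\dots,p_m,r)$. Prescribing $T_\Lambda$ is the same as prescribing the $m$ means. The statement for $\ind g<m$ follows from Lemma~\ref{l:comp}, and (1) follows from Lemma~\ref{l:exist}.

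Suppose $g\ne g_+$, and let $v=ce^{rz}+\sum c_je^{p_jz}$ be given by Lemma~\ref{l:comp} for $h=g_+$. Since $v$ has $m$ zeros, (b) shows that its $m+1$ coefficients alternate in sign when ordered by exponent. The coefficient of the largest exponent is positive, so $c$ has sign $(-1)^\kappa$. The terms with exponents $p_j$ cancel in $T_v(g)-T_v(g_+)<0$. We are left with $(-1)^\kappa\|f\|_r<(-1)^\kappa\|g_+(Y)\|_r$. The argument for $g_-$ is the same with the opposite sign. This proves (2).

For (3), by Lemma~\ref{l:profile} it suffices to find a profile with the required means. Let $\mathcal A\subset(0,\infty)^{m+1}$ be the set of vectors of means of orders $p_1,\dots,p_m,r$ of the variables $h(Y)$, $h\in\G$. By \eqref{eq:compact} and continuity, $\mathcal A$ is closed in $(0,\infty)^{m+1}$. Let $I$ be the open segment joining the vectors of $g_-$ and $g_+$.

Assume first that $\ind g>m$. By (2), the vector of $g$ lies in $I$. The only profiles of index at most $m$ that share the first $m$ means of $g$ are $g_\pm$. So every point of $I\cap\mathcal A$ comes from a profile of index at least $m+1$. As $U_{\Lambda'}$ is open, $I\cap\mathcal A$ is open in $I$. It is also closed and non-empty, so $I\subset\mathcal A$.

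If $\ind g=m$, apply this to $g(y)+\delta y/(1+y)$, which has infinite index, and let $\delta\to0^+$. The extremal profiles converge to $g_\pm$ by Lemma~\ref{l:exist}, and $\mathcal A$ is closed. Again $I\subset\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:three}]
The hypothesis says that $\ind g_f\ge2$. Theorem~\ref{t:main} with $m=2$ gives the parameters and the two middle inequalities. The outer inequalities are the case $m=1$, with its equality conditions, applied to the two extremal profiles.
\end{proof}

We now work towards Theorem~\ref{t:lyap}. For a positive random variable $X$, let
$$\sigma_p^2(X)=\frac{d^2}{dp^2}\log\E X^p=\frac{\E X^p\log^2X}{\E X^p}-\left(\frac{\E X^p\log X}{\E X^p}\right)^2.$$
This is the variance of $\log X$ under the weight $X^p$, and it does not change when $X$ is scaled. We have
$$(\log\Omega_f)''(p)=\sigma_p^2(g_f(Y))-\sigma_p^2(Y).$$

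\begin{proposition}[The sharp variance bound]\label{p:var}
For every $F$ and every $p\in J\setminus\{0\}$,
$$\sup_{g\in\G}\sigma_p^2(g(Y))=\begin{cases}\sup_{c>0}\sigma_p^2(Y+c)&\text{if }p>0,\\ \sup_{0<b<\omega}\sigma_p^2(\min(Y,b))&\text{if }p<0.\end{cases}$$
\end{proposition}
\begin{proof}
Profiles of index $1$ give the values $0$ and $\sigma_p^2(Y)$, and the latter is the limit as $c\to0$ or $b\to\omega$. So let $\ind g\ge2$, and take $\Lambda=(p,p)$ and $r=p$. Prescribing $T_\Lambda$ amounts to prescribing $\E X^p$ and $\E X^p\log X$ for $X=g(Y)$. By Lemma~\ref{l:exist}, there are $g_\pm\in\G_2^\pm$ that share these two values with $g$.

The function $v$ in Lemma~\ref{l:comp} is a positive multiple of $e^{pz}(z-z_1)(z-z_2)$. The primitive of this last function is $p^{-1}z^2e^{pz}$ plus a combination of $1$, $e^{pz}$ and $ze^{pz}$. Hence
$$\frac1p\,\sigma_p^2(g_-(Y))\le\frac1p\,\sigma_p^2(g(Y))\le\frac1p\,\sigma_p^2(g_+(Y)),$$
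and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
(1) We adapt the two-crossing argument used for $s$-concave functions. Let $0<p<q<r$ belong to $J$. Choose $c,\alpha>0$ with $\Omega_f(p)=c\alpha^p$ and $\Omega_f(r)=c\alpha^r$. We must show that $\Omega_f(q)\ge c\alpha^q$; the exponent $0$ is then reached by continuity. By \eqref{eq:LP}, $c^{1/p}\ge c^{1/r}$, so $c\ge1$.

Extend $S$ by zero beyond $\omega$. Put $\psi(t)=\mu(K_t)/a$, $\chi(t)=cS(t/\alpha)$ and $\Delta=\psi-\chi$. For positive $\lambda\in J$, the layer cake formula gives
\begin{equation}\label{eq:cake}
\lambda\int_0^\infty t^{\lambda-1}\Delta(t)\,dt=M(\lambda)\big(\Omega_f(\lambda)-c\alpha^\lambda\big).
\end{equation}
This vanishes for $\lambda=p$ and for $\lambda=r$.

We claim that $\{\Delta>0\}$ is an interval. Let $t_0\ge0$ be the point where $\chi(t_0)=1$. Then $\Delta\le0$ on $[0,t_0]$. For $t_0<t<\alpha\omega$, write $x=aS(t/\alpha)=F^{-1}(F(a)-t/\alpha)$. Then
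$$\frac{d}{dt}F(a\chi(t))=-\frac c\alpha\,\frac{F'(cx)}{F'(x)}.$$
Since $c\ge1$ and $\log F'(e^u)$ is convex, $F'(cx)/F'(x)$ is non-decreasing in $x$. As $x$ decreases with $t$, the function $F(a\chi)$ is convex and decreasing on $(t_0,\alpha\omega)$. If $\omega<\infty$, we set $F(0)=F(0^+)$. Then $F(a\chi)$ is constant from $\alpha\omega$ on, so in all cases it is convex on $(t_0,\infty)$. By \eqref{eq:psi}, $F(a\psi)-F(a\chi)$ is concave on the interval $\{t>t_0:\psi(t)>0\}$. The set where it is positive is $\{\Delta>0\}$, which proves the claim.

If $\Delta=0$ almost everywhere, we are done. Otherwise $\Delta$ takes both signs on sets of positive measure. It cannot change sign only once, at a point $\tau$, because $\int_0^\infty t^{p-1}(t^{r-p}-\tau^{r-p})\Delta\,dt=0$. So the endpoints of $\{\Delta>0\}$ satisfy $0<t_1<t_2<\infty$. Choose $A,B$ so that
$$w(t)=t^{q-p}-A-Bt^{r-p}$$
vanishes at $t_1$ and $t_2$. Since $w$ is a concave function of $t^{r-p}$, we have $w\Delta\ge0$. Therefore
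$$\int_0^\infty t^{q-1}\Delta\,dt=\int_0^\infty t^{p-1}w\Delta\,dt\ge0,$$
and \eqref{eq:cake} gives $\Omega_f(q)\geq c\alpha^q$.

\smallskip
(2) Fix $p<0$ in $J$. For $u<\log\omega$, let $W=\min(Y,e^u)$ and
$$Z=\E W^p,\qquad\theta=\frac{\E W^p\log W}{Z},\qquad V=\sigma_p^2(W)>0.$$
These are functions of $u$, and as $u\to\log\omega$ they tend to the corresponding quantities for $Y$. By Proposition~\ref{p:var}, we have to decide whether $V\le\sigma_p^2(Y)$ for all $u$. Set
$$\eta=\frac{e^{pu}S(e^u)}{Z}\in(0,1),\qquad d=u-\theta>0,\qquad Q=2d+p(d^2-V).$$
For the functions $w$ that occur here, $\frac{d}{db}\E w(\min(Y,b))=w'(b)S(b)$. Differentiating in $u$, we obtain
$$Z'=p\eta Z,\qquad\theta'=\eta(1+pd),\qquad V'=\eta Q.$$
It follows that
$$d'=1-\eta-p\eta d>0,\qquad Q'=2(1+pd)d'-p\eta Q.$$
At any point where $Q\le0$, we have $d(2+pd)\le pV<0$. Thus $pd<-2$, and $Q'<0$ at that point. So exactly one of the following occurs.
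\begin{enumerate}
\item[(i)] $Q>0$ everywhere. Then $V$ is increasing, and $V\le\sigma_p^2(Y)$.
\item[(ii)] $Q$ is negative and decreasing from some point on. Then $V>\sigma_p^2(Y)$ for all $u$ close to $\log\omega$.
\end{enumerate}
Case (i) occurs if and only if the limit $Q_\omega$ of $Q$ as $u\to\log\omega$ is non-negative. If $\omega=\infty$, then $d\to\infty$ and $Q_\omega=-\infty$. If $\omega<\infty$, put $B(p)=\omega^p/M(p)$. Then $d$ tends to $D=(\log B)'(p)$, and $\sigma^2:=\sigma_p^2(Y)=-(\log B)''(p)$. Hence
\begin{equation}\label{eq:Q}
Q_\omega=2D+p(D^2-\sigma^2)=\frac{(pB(p))''}{B(p)},
\end{equation}
which completes the proof.
\end{proof}

The first item does not hold for every $F$. Indeed, suppose for a moment that $Y$ takes the values $1$ and $L$ with equal probability. As $L\to\infty$,
$$\sigma_1^2(Y)=\frac{L\log^2L}{(1+L)^2}\to0,\qquad\sigma_1^2(Y+L)\to\frac29\log^22.$$
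Fix $L$ with $\sigma_1^2(Y+L)>\sigma_1^2(Y)$. This inequality persists when the law of $Y$ is replaced by a weakly close one with a positive density on $(0,2L)$. Such a law arises from the function $F(x)=-S^{-1}(x/a)$.

\begin{proof}[Proof of Corollary~\ref{c:s}]
We may take $F(x)=(x/a)^s$. Then $\omega=1$, $S(y)=(1-y)^N$ and $B(p)=1/M(p)=\binom{N+p}{p}$. The function $\log F'(e^u)$ is affine, so Theorem~\ref{t:lyap}(1) covers $p\ge0$. For $p\in(-1,0)$, we must find the sign of \eqref{eq:Q}. Write
$$\Sigma_j=\sum_{k\ge1}\left(\frac1{(p+k)^j}-\frac1{(p+k+N)^j}\right).$$
The series for the digamma function gives $D=\Sigma_1$ and $\sigma^2=\Sigma_2$, and we have $\Sigma_j'=-j\Sigma_{j+1}$. Solving the quadratic inequality in $D>0$, we see that $Q_\omega$ has the same sign as $-E(p)$, where
$$E(p)=D-\frac1{|p|}-\sqrt{p^{-2}+\sigma^2}.$$

If $N<1$, the first term of $\Sigma_1$ is at most $\sigma$, because $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$. The remaining terms add up to at most $1/(p+2)<1/|p|$. So $E<0$ on $(-1,0)$.

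If $N\ge1$, regroup the series as
$$\Sigma_j=\frac1{(p+1)^j}+\sum_{k\ge2}\left(\frac1{(p+k)^j}-\frac1{(p+k+N-1)^j}\right),$$
where all terms are non-negative. For $y\ge x\ge p+2$,
$$x^{-3}-y^{-3}\le\frac3{2x}(x^{-2}-y^{-2})\le\frac{x^{-2}-y^{-2}}{p+1}.$$
Hence $\Sigma_3\le\sigma^2/(p+1)\le\sigma^3$, and
$$E'(p)=-\sigma^2-\frac1{p^2}+\frac{\Sigma_3-|p|^{-3}}{\sqrt{p^{-2}+\sigma^2}}\le-\frac1{p^2}<0.$$
Clearly $E(0^-)=-\infty$. The regrouped series also gives
$$E(-1^+)=\sum_{k\ge1}\left(\frac1k-\frac1{k+N-1}\right)-1,$$
which is strictly increasing in $N$ and vanishes at $N=2$. So $E<0$ on $(-1,0)$ when $N\le2$. When $N>2$, the function $E$ has one zero $p_N$, and it is positive exactly on $(-1,p_N)$. Theorem~\ref{t:lyap}(2) now gives the range and the counterexamples.

Finally, for fixed $c>0$ and $p=-c/\log N$, we have $D=\log N+O(1)$ and $\sigma=O(1)$ as $N\to\infty$. Thus $E(p)=(1-2/c)\log N+O(1)$, and so $p_N\log N\to-2$.
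\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gauss}]
A non-negative, concave $f\not\equiv0$ is positive in the interior of $K$. So $f$ is admissible for $F=\Phi^{-1}$, by Ehrhard's inequality. Here $\omega=\infty$, $J=(-1,\infty)$, and $Y$ has density proportional to $e^{-(t-z)^2/2}$ on $(0,\infty)$. Let
$$R(y)=\frac{\Phi(y)}{\Phi'(y)}=\int_0^\infty e^{yt-t^2/2}\,dt,$$
which is a convex function. If $e^u=\Phi(y)$, then $e^uF'(e^u)=R(y)$ and $dy/du=R(y)$. Therefore
$$\frac{d}{du}\log F'(e^u)=R'(y)-1,$$
which increases with $u$. Theorem~\ref{t:lyap}(1) gives the log-concavity. On a half-space, the distance to the boundary is distributed as $Y$, which gives the log-affine case. By Theorem~\ref{t:lyap}(2), truncations of this distance give the failure for $p<0$.
\end{proof}

\subsection{Applications}\label{sec:app}
Let $X$ be a random vector in $\R^n$ with density $\varphi$, and suppose that $\varphi^\beta$ is concave on its support for some $\beta>0$. Its information content is $\widetilde h=-\log\varphi(X)$. Fradelizi, Li and Madiman \cite[Section 4]{FLM} proved that
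\begin{equation}\label{eq:FLM}
\alpha\mapsto\prod_{i=1}^n(1-\alpha+i\beta)\,\E e^{\alpha\widetilde h}
\end{equation}
is log-concave for $\alpha<1$. They deduced that, in the same range,
\begin{equation}\label{eq:FLM2}
\log\E e^{\alpha(\widetilde h-\E\widetilde h)}\le-\sum_{i=1}^n\left(\frac\alpha{1+i\beta}+\log\frac{1-\alpha+i\beta}{1+i\beta}\right).
\end{equation}
They suspected that both statements hold for all $\alpha<1+\beta$.

\begin{corollary}
The largest open half-line on which \eqref{eq:FLM} is log-concave for every such $\varphi$ is $\alpha<1-\beta p_n$. It equals $\alpha<1+\beta$ if and only if $n\le2$. Inequality \eqref{eq:FLM2} holds for all $\alpha<1+\beta$, in every dimension.
\end{corollary}
\begin{proof}
Put $f=\varphi^\beta$ and $p=(1-\alpha)/\beta$, and let $\mu=\vol_n$ and $F(x)=(x/a)^{1/n}$. The support of $\varphi$ is bounded, since $\varphi$ is integrable and $f$ is concave. The function \eqref{eq:FLM} is a constant multiple of $\Omega_f(p)$, so the first two claims follow from Corollary~\ref{c:s}.

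Let $L=\log\Omega_f$ and $q=1/\beta$. Inequality \eqref{eq:FLM2} says that $L(p)\le L(q)+(p-q)L'(q)$. For $p\ge0$, this follows from concavity. For $p\in(-1,0)$, we use \eqref{eq:LP} and then the concavity of $L$ on $[0,q]$:
$$L(p)\le pL'(0)\le pL'(q)\le pL'(q)+L(q)-qL'(q).\qedhere$$
\end{proof}

\section{Applications to Convex Geometry}\label{sec:geo}

\subsection{Extremal Functions for the Volume}
For Lebesgue measure, the equality conditions of Theorem~\ref{t:main} have a geometric form. It extends the characterization of roof functions in \cite{GZ}.

\begin{proposition}
Let $\mu=\vol_n$ and $F(x)=(x/a)^{1/n}$. Let $f\not\equiv0$ be non-negative, concave and upper semi-continuous on a convex body $K$. Let $g\in\G$ have finite index. Then $g_f=g$ if and only if $\max f=g(1^-)$ and, for $0\le t<\max f$, the level set $K_t$ is a translate of $\lambda(t)K$, where
$$\lambda(t)=1-\inf\{y\in(0,1):g(y)\ge t\}.$$
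\end{proposition}
\begin{proof}
For $0\le t<g(1^-)$ we have $\Prob(g(Y)\ge t)=\lambda(t)^n$, so the condition is sufficient. Conversely, suppose $g_f=g$. Then $\max f=g(1^-)$, and $\vol_n(K_t)^{1/n}=\lambda(t)a^{1/n}$ is positive, continuous and piecewise affine on $[0,\max f)$. If $t$ and $t'$ lie in the same closed affine piece, then \eqref{eq:levels} forces equality in the Brunn--Minkowski inequality for $K_t$ and $K_{t'}$. These convex bodies are therefore homothetic \cite[Theorem 7.1.1]{Sch}. Passing through the finitely many pieces, starting from $K_0=K$, proves the claim.
\end{proof}

In particular, the extremal functions in Corollary~\ref{c:three} have as graphs the frusta with base $K$ and the cones placed on top of a cylinder over $K$.

\subsection{Weighted Radial Mean Bodies}
Let $K$ be a convex body, and let $\mu$ be a measure with density and $\mu(K)=a$ that satisfies \eqref{eq:Fconc} on convex subsets of $K$. For a unit vector $\theta$, the function
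$$\rho_K(x,\theta)=\max\{t\ge0:x-t\theta\in K\}$$
is concave in $x\in K$ and positive in the interior, so it is admissible. The weighted radial mean body $R_{p,\mu}K$ is the star body with radial function $\|\rho_K(\cdot,\theta)\|_p$. It was defined in \cite{GZ} for the volume and in \cite{LP} in general. Let $\varrho_p$ be the radial function of $\|Y\|_p^{-1}R_{p,\mu}K$. The inclusions proved in \cite[Section 3]{LP} give $\varrho_r\le\varrho_q\le\varrho_p$ for $p<q<r$. They can be sharpened as follows.

\begin{corollary}
Let $p<q<r$. Suppose either that $F$ satisfies the hypothesis of Theorem~\ref{t:lyap}(1) and $p,r\in J\cap[0,\infty)$, or that $F(x)=x^{1/N}$ with $N>0$ and $p>p_N$. Then, in every direction,
$$\varrho_q^{\,q(r-p)}\ge\varrho_p^{\,p(r-q)}\,\varrho_r^{\,r(q-p)}.$$
\end{corollary}
\begin{proof}
For $f=\rho_K(\cdot,\theta)$ we have $\Omega_f(p)=\varrho_p(\theta)^p$. Apply Theorem~\ref{t:lyap}(1) or Corollary~\ref{c:s}.
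\end{proof}

The first alternative includes the Gaussian measure with $F=\Phi^{-1}$. For $p>0$, the conclusion reads
$$\varrho_q\ge\varrho_p^{\,\tau}\varrho_r^{\,1-\tau},\qquad\text{where}\quad\frac1q=\frac\tau p+\frac{1-\tau}r.$$
This improves on $\varrho_q\ge\varrho_r$ in every direction where $\varrho_p\ne\varrho_r$.

\end{document}
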